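# A short entropy proof of the asymptotics for independent sets in the middle two layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Garcia and Li found an asymptotic expansion for the independence polynomial of the middle two layers of the Boolean lattice of dimension $2d-1$, for bounded fugacities $\lambda\ge C\log d/d^{1/3}$. We give a short, self-contained proof. It uses no graph containers, no Kruskal–Katona theorem and no Kotecký–Preiss theorem. The main step is an entropy inequality proved one vertex at a time. The proof covers all bounded $\lambda\ge C\log d/d$, gives a smaller error term, and also yields the typical structure of independent sets.

## 1. Introduction

### 1.1 Setting

Let $n=2d-1$. Let $\mathcal B$ be the inclusion graph between the layers $X=\binom{[n]}{d}$ and $Y=\binom{[n]}{d-1}$. It is $d$-regular, each layer has $N=\binom nd$ vertices, and complementation is an automorphism exchanging the layers. We study
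$$Z(\lambda)=\sum_{I\text{ independent in }\mathcal B}\lambda^{|I|}.$$
Throughout, $d$ is sufficiently large, logarithms are natural, and
$$q=1+\lambda,\qquad \ell=\log q,\qquad D=d(d-1).$$

Two distinct vertices $v,v'$ of the same layer have at most one common neighbour. Write $v\sim v'$ if they have one. This relation makes each layer a $D$-regular graph, the Johnson graph. A nonempty subset of a layer is *2-linked* if it is connected under $\sim$, and *components* always refer to $\sim$. Distances always refer to $\mathcal B$.

For a subset $A$ of a layer, let $\Gamma(A)$ be its neighbourhood in $\mathcal B$, and let $[A]=\{v:\Gamma(v)\subseteq\Gamma(A)\}$. By regularity, $|[A]|\le|\Gamma(A)|$. Call $A$ *admissible* if $|[A]|\le N/2$. Subsets of admissible sets are admissible. A *polymer* is an admissible 2-linked subset of $X$. The weight
$$w(A)=\lambda^{|A|}q^{-|\Gamma(A)|}$$
is multiplicative over components. The independent sets with $I\cap X=A$ contribute exactly $q^Nw(A)$ to $Z(\lambda)$.

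Let $P(z)=\sum_A w(A)z^{|A|}$, summed over the sets $A\subseteq X$ whose components are polymers. The terms $L_j$ of the *cluster expansion* are the coefficients of the formal power series
$$\log P(z)=\sum_{j\ge1}L_jz^j. \tag{1}$$
This agrees with the definition by clusters used in [1]. Indeed, summing over tuples of polymers,
$$P(z)=\sum_{m\ge0}\frac1{m!}\sum_{S_1,\dots,S_m}\ \prod_i w(S_i)z^{|S_i|}\prod_{i<j}\bigl(1-\mathbf 1[S_i\cup S_j\text{ is 2-linked}]\bigr).$$
Expanding the last product gives a sum over graphs on $[m]$. By the exponential formula, taking the logarithm retains exactly the connected graphs. This is Mayer's formal identity, and it involves no question of convergence.

### 1.2 Previous results

The main theorem of Balogh, Garcia and Li [1, Theorem 5.1] states that, for fixed $k\geq 1$ and bounded $\lambda\ge C\log d/d^{1/3}$,
$$Z(\lambda)=2q^N\exp\Bigl(\sum_{j=1}^kL_j+\varepsilon_k\Bigr), \tag{2}$$
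where $|\varepsilon_k|=O\bigl(Nd^{11k+9}q^{-d(k+1)+3(k+1)^2/2}\bigr)$. They deduce the asymptotic number of independent sets [1, Theorem 1.4]. A separate argument gives their typical structure [1, Theorem 1.3].

The proof in [1] follows the method of Jenssen and Perkins [9]. Its core is a weighted form of Sapozhenko's graph container lemma [13]. That lemma is assembled from two approximation lemmas of Galvin [5] and a reconstruction lemma of Galvin and Tetali [6]. The proof also uses the Kruskal–Katona theorem, the Kotecký–Preiss theorem [11], and a large-deviation estimate obtained from an auxiliary polymer model.

Three later papers are relevant.

- Jenssen, Malekshahian and Park [8] refined the container algorithm to reach $\lambda\ge C\log^2d/\sqrt d$, and noted that this extends the range of (2). To my knowledge, this is the widest range previously available.
- Collares, Erde, Geisler and Kang [3] obtained such expansions for a class of regular bipartite graphs that includes $\mathcal B$.
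- Hadas and Peled [7] used entropy to prove long-range order on regular bipartite graphs with suitable expansion, reaching $\lambda\ge C\log d/d$ on the hypercube. Their bounds on the partition function are much coarser than (2).

### 1.3 What is new

**Theorem 1.** *There is an absolute constant $C_0$ with the following property. Fix an integer $k\ge1$ and a real $\Lambda>0$. Let $C_0\log d/d\le\lambda\le\Lambda$, and put*
$$\delta_k=Nd^{2k}\bigl(\lambda q^{-d}\bigr)^{k+1}.$$
*As $d\to\infty$, the following hold, with implied constants depending only on $k$ and $\Lambda$.*

*(a) The expansion (2) holds with $|\varepsilon_k|=O(\delta_k)$.*

*(b) Draw an independent set $I$ with probability $\lambda^{|I|}/Z(\lambda)$. The probability that both $I\cap X$ and $I\cap Y$ have a component with more than $k$ vertices is $O(\delta_k)$.*

Part (a) contains [1, Theorem 5.1], with a wider range of $\lambda$ and a smaller error. The other two theorems of [1] follow at once.

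**Corollary 2** ([1, Theorems 1.3 and 1.4]). *The number of independent sets of $\mathcal B$ is*
$$(2+o(1))\,2^N\exp\Bigl(N2^{-d}+\binom d2N2^{-2d}\Bigr).$$
*Almost all of them meet one of the two layers only in components of size at most 2.*

*Proof.* There are $ND/2$ pairs $x\sim x'$ in $X$, so
$$P(z)=1+N\lambda q^{-d}z+\Bigl(\binom N2+\frac{\lambda ND}2\Bigr)\lambda^2q^{-2d}z^2+\cdots.$$
Hence $L_1=N\lambda q^{-d}$ and $L_2=\frac12N(\lambda D-1)\lambda^2q^{-2d}$. Apply Theorem 1 with $\lambda=1$ and $k=2$. Since $N=O(4^d/\sqrt d)$, both $\delta_2$ and $N2^{-2d}$ tend to zero. ∎

The main contribution is the proof. We replace the container lemma by Proposition 7, which bounds the total weight of polymers in terms of the edge boundary of their neighbourhoods in the Johnson graph. It rests on the entropy inequality of Lemma 3. Beyond (1), we use only basic properties of entropy, linear algebra and Cauchy's coefficient estimate.

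**Credit for ideas.** The entropy approach to this model is due to Kahn [10]. Hadas and Peled [7] bound free energy by an interface energy after exposing a sparse random set of vertices. Section 2 has the same plan, and our quantity $t$ is comparable to their interface energy. The new points are the one-vertex inequality (6) and its application to individual polymers, which is what gives sharp asymptotics. The averaging in Lemma 4 is familiar from correlation rounding [12]. Locating a polymer by a small linked set is an idea of Sapozhenko [13]. Section 4.2 uses Dobrushin's induction [4] and Taylor truncation in a zero-free disc, as in [2].

## 2. Two entropy lemmas

For $A\subseteq X$, $x\in X$ and $y\in Y$, define
$$a_x=\mathbf 1[x\in A],\qquad g_y=\mathbf 1[y\in\Gamma(A)],\qquad u_x=\frac1d\sum_{y\in\Gamma(x)}g_y,\qquad t(A)=\sum_{x\in X}u_x(1-u_x).$$
By regularity,
$$\sum_xu_x=|\Gamma(A)|,\qquad \sum_xu_x^2=|\Gamma(A)|-t(A). \tag{3}$$
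Counting pairs by their unique common neighbour gives
$$d^2t(A)=\#\{(y,y'):y\sim y',\ y\in\Gamma(A),\ y'\notin\Gamma(A)\}. \tag{4}$$

We write $H$ for entropy, $\operatorname{MI}$ for mutual information, and $h(s)$ for the entropy of a Bernoulli variable with mean $s$. Concavity of the logarithm gives
$$h(s)+s\log\theta\le\log(1+\theta)\qquad(0\le s\le1,\ \theta>0). \tag{5}$$

**Lemma 3.** *Let $\lambda>0$ and $\kappa=1+\ell$. Every random set $A\subseteq X$ satisfies*
$$H(A)+\mathbb E\log w(A)\le-\ell\,\mathbb E\,t(A)+\frac{2\kappa}d\sum_{y\in Y}H(g_y).$$

*Proof.* We first show that, for every distribution of $A$ and every $x\in X$,
$$H(a_x)+(\log\lambda)\,\mathbb Ea_x\le\ell\,\mathbb Eu_x^2+\frac{2\kappa}d\sum_{y\in\Gamma(x)}\operatorname{MI}(a_x;g_y). \tag{6}$$
Put $s=\mathbb Ea_x$ and $\beta=\mathbb Eu_x$. If $s=0$, the left side vanishes. So assume $s>0$, in which case $0<s\le\beta\le1$.

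For $0<v\le1$, the logarithmic derivative of $q^v-1$ is $\ell+\ell/(e^{\ell v}-1)\le\kappa/v$. Thus $(q^v-1)/v^\kappa$ is nonincreasing on $(0,1]$, and so $1+\lambda v^\kappa\le q^v$. Take $v=\beta^2$ and apply (5) with $\theta=\lambda\beta^{2\kappa}$ to get
$$h(s)+s\log\lambda\le\ell\beta^2+2\kappa s\log(1/\beta).$$
By convexity,
$$\beta^2\le\mathbb Eu_x^2,\qquad \log\frac1\beta\le\frac1d\sum_{y\in\Gamma(x)}\log\frac1{\mathbb Eg_y}.$$
Now $\operatorname{MI}(a_x;g_y)$ is the average, over $a_x$, of the relative entropy of the conditional law of $g_y$ with respect to its unconditional law. For $y\in\Gamma(x)$, the event $a_x=1$ forces $g_y=1$. Keeping only that term gives $\operatorname{MI}(a_x;g_y)\ge s\log(1/\mathbb Eg_y)$. This proves (6).

Order $X$ arbitrarily. Apply (6) conditionally on $a_{<x}=(a_{x'})_{x'<x}$, average, and sum over $x$. The chain rule and (3) give
$$H(A)+(\log\lambda)\,\mathbb E|A|\le\ell\,\mathbb E\bigl(|\Gamma(A)|-t(A)\bigr)+\frac{2\kappa}d\sum_y\sum_{x\in\Gamma(y)}\operatorname{MI}(a_x;g_y\mid a_{<x}).$$
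The inner sum is at most $\sum_{x\in X}\operatorname{MI}(a_x;g_y\mid a_{<x})=\operatorname{MI}(A;g_y)=H(g_y)$. Rearranging proves the lemma. ∎

To make the last term in Lemma 3 small, we first reveal about a $1/d$ fraction of the variables $g_y$. Write $g_R=(g_y)_{y\in R}$.

**Lemma 4.** *For every random set $A\subseteq X$, there is a deterministic set $R\subseteq Y$ such that*
$$H(g_R)+\frac1d\sum_yH(g_y\mid g_R)\le\frac2D\sum_yH(g_y)+\frac4{dD}\sum_y\sum_{y'\sim y}H(g_y\mid g_{y'}).$$

*Proof.* Choose $y_1,y_2,\dots$ uniformly from $Y$, independently of each other and of $A$. Let $e_i$ be the average of $H(g_{y_i}\mid g_{y_1},\dots,g_{y_{i-1}})$ over these choices. Conditioning reduces entropy, so $e_1\ge e_2\ge\cdots$.

Take $m=\lceil N/d\rceil$ and $R=\{y_1,\dots,y_m\}$. The average of the left side of the lemma is
$$\sum_{i\le m}e_i+\frac Nd\,e_{m+1}\le2\sum_{i\le m}e_i.$$
Given $y_i=y$, the probability that no earlier sample is a $\sim$-neighbour of $y$ is $(1-D/N)^{i-1}$. Otherwise the first such sample is uniform among the $D$ neighbours. Hence
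$$Ne_i\le\Bigl(1-\frac DN\Bigr)^{i-1}\sum_yH(g_y)+\frac1D\sum_y\sum_{y'\sim y}H(g_y\mid g_{y'}).$$
Sum over $i\le m$ and use $m\le2N/d$. The required inequality holds on average, so it holds for some $R$. ∎

## 3. The total weight of polymers

We need two elementary geometric facts. In both, write $G=\Gamma(A)$, $b=|G|$ and $t=t(A)$.

**Lemma 5.** *If $A\subseteq X$ is admissible, then (i) $b\le4dt$, and (ii) $t\ge\frac14\min(b,d^2)$.*

*Proof.* (i) The Johnson graph on $Y$ has spectral gap $n$. We recall the standard argument. Let $M_j$ be the inclusion matrix with rows indexed by the $(j+1)$-subsets of $[n]$ and columns by the $j$-subsets. The Johnson graph on $j$-subsets has adjacency matrix
$$M_j^{\mathsf T}M_j-(n-j)\,\mathrm{Id}=M_{j-1}M_{j-1}^{\mathsf T}-j\,\mathrm{Id}.$$
The positive semidefinite matrices $MM^{\mathsf T}$ and $M^{\mathsf T}M$ have the same nonzero eigenvalues. So the gap between the two largest adjacency eigenvalues is the same for all $1\le j\le d-1$. For $j=1$ the graph is complete, and the gap is $n$.

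By (4), it follows that $d^2t\ge nb(1-b/N)$. This proves (i) when $b\le3N/4$. When $b>3N/4$, use the fact that $1-u_x\ge1/d$ for $x\notin[A]$:
$$dt\ge\sum_{x\notin[A]}u_x=b-|[A]|\ge b-N/2\ge b/3.$$

(ii) Here "neighbour" refers to $\sim$. If every $y\in G$ has at least $D/2$ neighbours outside $G$, then (4) gives $t\ge bD/(2d^2)\ge b/4$.

Otherwise some $y$ has at least $D/2$ neighbours $y'\in G$. Each such $y'$ has $(d-1)(d-2)$ neighbours $y''$ with $|y''\setminus y|=2$. Each such $y''$ has exactly four common neighbours with $y$. Counting the pairs $(y',y'')$ according to whether $y''\in G$ gives
$$\tfrac12D(d-1)(d-2)\le4b+d^2t\le(16d+d^2)t.$$
Thus $t\ge d^2/4$ for large $d$. ∎

**Lemma 6.** *For each $t>0$, there is a family of at most $Nd^{280t/d}$ subsets of $Y$, each of size at most $d^7t$, such that every polymer $A$ with $t(A)=t$ has $\Gamma(A)$ contained in one of them.*

*Proof.* Let $A$ be such a polymer. Give each $y\in G$ the mass $d+f(y)$, where $f(y)$ is its number of $\sim$-neighbours outside $G$. By (4) and Lemma 5(i), the total mass is $db+d^2t\le5d^2t$.

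For $x\in A$, choose $y\in\Gamma(x)$ minimizing $f(y)$. The values of $f$ on $\Gamma(x)$ sum to at least $d\,f(y)$, and $y$ has $D-f(y)$ $\sim$-neighbours in $G$. So the ball of radius 3 about $x$ has mass at least $d\,f(y)+d(D-f(y))=dD$.

Let $T$ be a maximal subset of $A$ with pairwise distances greater than 6. The balls of radius 3 about its points are disjoint, so
$$|T|\le 5d^2t/(dD)\le10t/d\le t.$$
Every vertex of $A$ is within distance 6 of $T$. Hence $G$ lies in the set $U(T)$ of vertices of $Y$ within distance 7 of $T$, and $|U(T)|\le d^7t$.

It remains to count the possible sets $T$. Since $A$ is 2-linked, joining points of $T$ at distance at most 14 gives a connected graph. Walk around a spanning tree of this graph, and then repeat the last vertex as needed. This lists $T$ as a sequence of $2\lfloor10t/d\rfloor$ vertices, with consecutive terms joined by walks of length 14 in $\mathcal B$. There are at most $Nd^{280t/d}$ such sequences. ∎

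**Proposition 7.** *There is an absolute constant $C_1$ such that, for all $\lambda>0$ and $t>0$,*
$$\sum_{\substack{A\text{ polymer}\\ t(A)=t}}w(A)\le N\exp\Bigl(-\ell t+C_1(1+\ell)\frac{t\log d}d\Bigr).$$

*Proof.* Fix a set $U$ from Lemma 6. Let $W$ be the total weight of the polymers with $t(A)=t$ and $\Gamma(A)\subseteq U$. Assume $W>0$, and choose one of these polymers with probability $w(A)/W$. Then
$$\log W=H(A)+\mathbb E\log w(A).$$

Taking $\theta=d^{-7}$ in (5) gives $h(s)\le7s\log d+d^{-7}$. Since $g_y=0$ outside $U$, Lemma 5(i) yields
$$\sum_yH(g_y)\le7\,\mathbb E|\Gamma(A)|\log d+d^{-7}|U|\le28dt\log d+t.$$
Also $H(g_y\mid g_{y'})\le h(\mathbb P(g_y\ne g_{y'}))$. This vanishes except for the at most $2D|U|$ ordered pairs $y\sim y'$ that meet $U$. By (4),
$$\sum_y\sum_{y'\sim y}H(g_y\mid g_{y'})\le14d^2t\log d+2Dt.$$
Lemma 4 therefore provides a set $R$ with
$$H(g_R)+\frac1d\sum_yH(g_y\mid g_R)=O\Bigl(\frac{t\log d}d\Bigr).$$
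Write $H(A)=H(g_R)+H(A\mid g_R)$ and apply Lemma 3 conditionally on $g_R$. This gives
$$\log W\le-\ell t+H(g_R)+\frac{2\kappa}d\sum_yH(g_y\mid g_R)\le-\ell t+O\Bigl(\kappa\,\frac{t\log d}d\Bigr),$$
with an absolute implied constant. Finally, sum over the at most $Nd^{280t/d}$ sets $U$. ∎

## 4. Proof of Theorem 1

Take $C_0=\max(3C_1,4)$. Both $\ell$ and $\ell/(1+\ell)$ increase with $\lambda$, and both are asymptotic to $\lambda$ as $\lambda\to0$. So for large $d$,
$$C_1(1+\ell)\frac{\log d}d\le\frac\ell2,\qquad q^d\ge d^3. \tag{7}$$
Since $\lambda d\ge1$ and $2k\ge k+1$, we also have $\delta_k\ge Nq^{-(k+1)d}$.

Put $K=8(k+2)$. From now on, implied constants may depend on $k$ and $\Lambda$. We will use that any $j$ vertices of $X$ have at least $dj-\binom j2$ neighbours in total, because any two share at most one.

### 4.1 Large components

Let $\eta$ be the total weight of the polymers with more than $K$ vertices. Each such polymer $A$ has
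$$|\Gamma(A)|\ge(K+1)d-\binom{K+1}2\ge Kd,$$
so $t(A)\ge Kd/4$ by Lemma 5(ii). By (4), $t(A)$ is a multiple of $d^{-2}$. Proposition 7 and (7) now give
$$\eta\le\frac{Nq^{-Kd/8}}{1-q^{-1/(2d^2)}}\le N\Bigl(1+\frac{2d^2}\ell\Bigr)q^{-(k+2)d}\le Nd^3q^{-(k+2)d}\le\delta_k. \tag{8}$$

### 4.2 Small components

Set $r=q^{d-K}/(8Kd^2\lambda)$. Then $Nd^{-2}r^{-(k+1)}=O(\delta_k)$, and $r\to\infty$ by (7).

Let $v\in X$ and $1\le j\le K$. Growing a set one vertex at a time shows that at most $(Kd^2)^{j-1}$ 2-linked sets of size $j$ contain $v$. Each has at least $(d-K)j$ neighbours. Therefore
$$\sum_{\substack{S\ni v\text{ 2-linked}\\|S|=j}}w(S)\le(Kd^2)^{j-1}(\lambda q^{K-d})^j\le d^{-2}(8r)^{-j}. \tag{9}$$

Call a subset of a layer *sparse* if all its components have at most $K$ vertices. For $V\subseteq X$, let
$$\Xi_V(z)=\sum_{A\subseteq V\text{ sparse}}w(A)z^{|A|},\qquad\text{and put }\ \Xi=\Xi_X(1).$$
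We claim that, whenever $|z|\le r$,
$$\Xi_V(z)\ne0,\qquad\text{and}\qquad\Bigl|\frac{\Xi_V(z)}{\Xi_{V\setminus\{v\}}(z)}-1\Bigr|\le d^{-2}\quad\text{for all }v\in V. \tag{10}$$

We use induction on $|V|$, starting from $\Xi_\emptyset=1$. Let $S^+$ consist of $S$ and its $\sim$-neighbours, so that $|S^+|\le d^2|S|$. Splitting according to the component containing $v$ gives
$$\Xi_V=\Xi_{V\setminus\{v\}}+\sum_Sw(S)z^{|S|}\,\Xi_{V\setminus S^+},$$
where $S$ ranges over the 2-linked sets with $v\in S\subseteq V$ and $|S|\le K$. Deleting vertices one at a time, the induction hypothesis gives
$$\bigl|\Xi_{V\setminus S^+}/\Xi_{V\setminus\{v\}}\bigr|\le(1-d^{-2})^{-d^2|S|}\le4^{|S|}.$$
By (9), the absolute value in (10) is then at most $d^{-2}\sum_{j\ge1}2^{-j}=d^{-2}$. In particular $\Xi_V(z)\ne0$, which completes the induction.

The polynomial $\Xi_X(z)$ is a product of $N$ ratios as in (10). Summing their principal logarithms shows that $\log\Xi_X(z)$ is analytic on $|z|\le r$, with modulus at most $2Nd^{-2}$. By Cauchy's estimate, its $j$th Taylor coefficient has modulus at most $2Nd^{-2}r^{-j}$.

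Every set $A\subseteq X$ with $|A|\le k$ is sparse. It is also admissible, since $|[A]|\le dk\le N/2$. Hence $\Xi_X(z)$ and $P(z)$ agree up to order $z^k$, and so do their logarithms. Evaluating the Taylor series at $z=1$ and using (1), we obtain
$$\log\Xi=\sum_{j=1}^kL_j+O\bigl(Nd^{-2}r^{-(k+1)}\bigr)=\sum_{j=1}^kL_j+O(\delta_k). \tag{11}$$

### 4.3 The two sides

**Upper bound.** Let $I$ be independent, and put $A=I\cap X$ and $B=I\cap Y$. The sets $\Gamma(A)$ and $[B]$ are disjoint, since a common vertex would have a neighbour in $A\cap\Gamma(B)=\emptyset$. Thus
$$|[A]|+|[B]|\le|\Gamma(A)|+|[B]|\le N,$$
so at least one of $A$ and $B$ is admissible.

Splitting an admissible subset of $X$ into its small and large components writes it as a sparse set together with distinct polymers of size greater than $K$. By multiplicativity and the symmetry of the layers,
$$Z(\lambda)\le2q^N\sum_{A\subseteq X\text{ admissible}}w(A)\le2q^N\,\Xi\,e^\eta. \tag{12}$$

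**Lower bound.** Count the independent sets that are sparse on at least one side. This gives $Z(\lambda)\ge2q^N\Xi-Z_0$, where $Z_0$ is the contribution of those that are sparse on both sides.

A vertex has at most $K$ neighbours in a sparse set, since these neighbours lie in one component. So a sparse set has at most $KN/d$ vertices. As $\lambda d\ge1$,
$$Z_0\le(\lambda d)^{2KN/d}\sum_{I\subseteq X\cup Y}d^{-|I|}\le\exp\Bigl(\frac{2N}d\bigl(K\log(\lambda d)+1\bigr)\Bigr)\le q^{N/2}.$$
The last step holds for large $d$ because $\lambda d\to\infty$ and $\ell\ge\lambda/(1+\Lambda)$. Since $\Xi\ge1$, we get
$$Z(\lambda)\ge2q^N\,\Xi\,(1-q^{-N/2}). \tag{13}$$

For large $d$ we have $q^{-N/2}\le q^{-(k+1)d}\le\min(\delta_k,1/2)$. So (8), (12) and (13) give
$$\log Z(\lambda)=\log(2q^N\Xi)+O(\delta_k).$$
Together with (11), this proves part (a).

### 4.4 Typical structure

Suppose that both sides of $I$ have a component with more than $k$ vertices. One side is admissible. If it is $I\cap X$, then that component is a polymer, and the other case is symmetric.

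A given polymer $S$ is a component of $I\cap X$ with probability at most $w(S)$. Indeed, $\mathbb P(I\cap X=A)$ is proportional to $w(A)$, and $w(A)=w(S)w(A\setminus S)$ when $S$ is a component of $A$. By (8) and (9), the probability in part (b) is therefore at most
$$2\sum_{\substack{S\text{ polymer}\\|S|>k}}w(S)\le2\eta+2Nd^{-2}\sum_{j=k+1}^K(8r)^{-j}=O(\delta_k).$$
This completes the proof of Theorem 1. ∎
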